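\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Divergence of the pseudogap temperature at a finite coupling in a harmonically trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine two pseudogap temperatures of a Fermi gas on the BEC side of the BCS-BEC crossover, using a controlled expansion in place of a $T$-matrix approximation. At $T^*$ the local density of states (LDOS) loses its dip, and at $T^{**}$ the local spectral weight (LSW) loses its second peak. We show that $T^{**}$ is set by collisional broadening of the square-root edge of the molecular branch, which no finite order of the virial expansion describes. After resummation, the molecular peak exists at high temperature when the fugacity is below $(\sqrt3\pi^3/32)(E_b/T)^3$, where $E_b$ is the binding energy. In a harmonic trap the fugacity also falls as $T^{-3}$. Within the local density approximation, $T^{**}$ therefore diverges at the finite coupling $(k_{\rm F}a_s)^{-1}=2^{1/6}3^{-1/4}\pi^{-1/2}\simeq0.481$, and we obtain the law of divergence. In a uniform gas $T^{**}$ stays finite and approaches $1.71E_b^2/\varepsilon_{\rm F}$ at strong coupling. In both geometries $T^*$ approaches $0.32E_b$. The trap-averaged photoemission spectrum has a similar critical coupling, between $0.417$ and $0.481$.
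\end{abstract}
\maketitle

\section{Introduction}

A Fermi gas with a strong attraction shows signs of pairing well above its superfluid transition temperature $T_{\rm c}$. The pseudogap temperature measures how far these signs extend. In ultracold atoms they can be seen by photoemission \cite{Stewart,Gaebler,Li}, and the Hamiltonian is known, so this temperature should be predictable once the observable is specified \cite{Mueller}.

Perali {\it et al.} \cite{Perali} introduced the temperature at which the two peaks of the spectral weight merge. Tsuchiya, Watanabe, and Ohashi compared this temperature, $T^{**}$, with the temperature $T^*$ at which the dip in the density of states closes. They treated first a uniform gas \cite{TWO09} and then a trapped gas \cite{TWO11}. They found $T^{**}>T^*$ on the BEC side, and concluded that the trap narrows the pseudogap regime. These results are numerical and rest on the non-self-consistent $T$-matrix approximation. Pini {\it et al.} \cite{Pini} later found that $T^*$ varies considerably between versions of that approximation, especially on the BEC side. Recent real-frequency calculations \cite{Johansen,Enss,Dizer,Chen} give much improved spectra, but they also select diagrams without a small parameter.

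At high temperatures the fugacity $z$ is a small parameter. The virial expansion of the spectral weight \cite{Hu,NPL,Sun} shows a molecular branch with a sharp threshold, and the corresponding radio-frequency peak is analyzed in Ref.~\cite{Pisani}. Sun and Leyronas \cite{Sun} also included three-body terms and evaluated them at unitarity. To our knowledge, neither $T^*$ nor $T^{**}$ has been obtained from this expansion. For $T^{**}$ no finite order would suffice. The first-order term has a second peak at every temperature, and the next term diverges at the threshold.

In this paper, we sum these divergent terms and obtain $T^{**}$ in closed form. The main result is that, in a harmonic trap,
\begin{equation}
T^{**}=\infty\quad\text{if and only if}\quad
(k_{\rm F}a_s)^{-1}\ge g_{\rm c}\equiv\frac{2^{1/6}}{3^{1/4}\pi^{1/2}}\simeq0.481 .
\label{main}
\end{equation}
This coupling lies in the strongly interacting region. It is nevertheless obtained exactly, because it is decided at $T\to\infty$, where the corrections vanish. In a uniform gas $T^{**}$ is always finite, so here the trap widens the pseudogap regime. We also obtain the strong-coupling limits of $T^*$ and of the uniform $T^{**}$. The derivation is an asymptotic diagrammatic one. Omitted diagrams are estimated by power counting, and we do not claim mathematically rigorous bounds on their sum.

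Section~II gives the model and the definitions. Section~III determines $T^*$ and $T^{**}$, and Sec.~IV treats the photoemission spectrum. The resummation and the analysis of the density of states are carried out in the Appendices. We set $\hbar=k_{\rm B}=m=1$, where $m$ is the atomic mass.

\section{Formulation}

We study a balanced two-component Fermi gas with
\begin{equation}
H=\sum_{{\bm p},\sigma}\varepsilon_{\bm p}c^\dagger_{{\bm p}\sigma}c_{{\bm p}\sigma}
-U\int d{\bm r}\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow,
\qquad \varepsilon_{\bm p}=\frac{p^2}{2},
\end{equation}
in the zero-range limit at fixed scattering length $a_s$. We write $\kappa=1/a_s$ and $g=(k_{\rm F}a_s)^{-1}$. For $a_s>0$ there is a dimer with binding energy $E_b=\kappa^2=2g^2\varepsilon_{\rm F}$. As usual for equal masses, we take it to be the only bound state. The Fermi energy $\varepsilon_{\rm F}=k_{\rm F}^2/2$ equals $(3N)^{1/3}\omega_{\rm tr}$ for $N$ atoms in the trap $V(r)=\omega_{\rm tr}^2r^2/2$. It equals $(3\pi^2n)^{2/3}/2$ for a uniform gas of density $n$.

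As in Ref.~\cite{TWO11}, the trap is treated in the local density approximation (LDA). The gas at radius $r$ is then a uniform gas with fugacity $z(r)=ze^{-\beta V(r)}$, where $z=e^{\beta\mu}$ and $\beta=1/T$. For $T\gg\varepsilon_{\rm F}$ and $T\gtrsim E_b$, the number equation gives
\begin{equation}
z=\frac16\Big(\frac{\varepsilon_{\rm F}}{T}\Big)^3\quad(\text{trap}),\qquad
z=\frac{4}{3\sqrt\pi}\Big(\frac{\varepsilon_{\rm F}}{T}\Big)^{3/2}\quad(\text{uniform}),
\label{fug}
\end{equation}
with relative corrections $O(z)$.

We measure energies from the local band bottom, $E=\omega+\mu-V(r)$. The LSW and LDOS are
\begin{equation}
A({\bm p},E)=-\frac1\pi{\rm Im}\frac{1}{E-\varepsilon_{\bm p}-\Sigma({\bm p},E)},\qquad
\rho(E)=\int\frac{d{\bm p}}{(2\pi)^3}A({\bm p},E),
\label{def}
\end{equation}
where $\Sigma$ is the retarded self-energy. They refer to the trap center unless stated otherwise.

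We define $T^*$ as the supremum of the temperatures at which $\rho(E)$ has a local minimum. We define $T^{**}$ as the supremum of the temperatures at which $A(0,E)$ has two local maxima in the thermal range $|E|\lesssim T$. The choice $p=0$ follows Ref.~\cite{TWO09}, and we show below that the molecular peak survives longest there. It excludes the large-momentum branch at $E\simeq-\varepsilon_{\bm p}$, which is a general consequence of the contact interaction \cite{Schneider,TWO11}.

To first order in $z$, the exact self-energy is \cite{NPL,Sun}
\begin{equation}
\Sigma^{(1)}({\bm p},E)=z\int\frac{d{\bm k}}{(2\pi)^3}e^{-\beta\varepsilon_{\bm k}}\,
t\Big(E+\varepsilon_{\bm k}-\frac{({\bm p}+{\bm k})^2}{4}\Big),\qquad
t(s)=\frac{4\pi}{\kappa-\sqrt{-s-i0}} .
\label{sigma1}
\end{equation}
The spectral density of the two-body amplitude $t$ is
\begin{equation}
w(s)\equiv-\frac1\pi{\rm Im}\,t(s)=8\pi\kappa\,\theta(\kappa)\,\delta(s+\kappa^2)+\frac{4\sqrt s}{\kappa^2+s}\,\theta(s).
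\label{w}
\end{equation}
For $|E-\varepsilon_{\bm p}|\gg zT$, Eq.~(\ref{def}) reduces to $A=-{\rm Im}\,\Sigma^{(1)}/[\pi(E-\varepsilon_{\bm p})^2]$. This is the weight for adding an atom. By detailed balance, the weight for removing one is included by multiplying by $1+ze^{-\beta E}$. This factor is $1+O(z)$ in the thermal range.

\section{Pseudogap temperatures from the LDOS and the LSW}

We begin with the LDOS at $E=-x<0$, for $a_s>0$. Until we turn to the LSW, energies are in units of $E_b$. Appendix~B reduces the first-order LDOS to a single integral,
\begin{equation}
\rho(-x)=\frac{\sqrt2\,z\kappa}{\pi^3}R(x),\qquad
R(x)=\int_0^\infty d\epsilon\,e^{-\beta\epsilon}\,(K_b+K_c).
\label{rho}
\end{equation}
The bound-state and continuum parts are
\begin{equation}
K_b=\frac{8u\sqrt\epsilon}{D}\,\theta(u^2),\qquad
K_c=\frac{(u^2+1)\sigma/\sqrt x-4u\sqrt\epsilon}{D}\,\theta(\epsilon-x),
\label{K}
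\end{equation}
where $\sigma=\epsilon+x$, $u^2=\epsilon-x+1$, and $D=\sigma^2+4u^2$.

The function $R$ grows as $x^{-1/2}$ for $x\to0$ and decays for $x\to\infty$. It therefore has a dip exactly when $R'(x)>0$ for some $x$. In Appendix~B we prove that there is a constant $0<c^*<\infty$ with the following properties. For $T<c^*$, $R'$ is positive on part of the interval $0<x<2/3$. For $T>c^*$, $R'$ is negative everywhere. A quadrature by hand, also given there, yields $c^*\simeq0.32$.

For $T>c^*$ and $g\to\infty$, no dip appears at the other energies. For $E\gg zT$ the free density of states dominates, and it is increasing. For $|E|\lesssim zT$, only small momenta are affected, and
\begin{equation}
\rho(E)\simeq\frac{1}{\sqrt2\pi^2}\,{\rm Re}\sqrt{E-\Sigma(0,0)} .
\end{equation}
This is also increasing, and it matches the $x^{-1/2}$ behavior of $R$. The removal weight $ze^{\beta x}R(x)$ matters only for $x\gg T$. There $e^{\beta x}R\propto x^{-3/2}$, so both parts of $\rho$ decrease with $x$.

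At fixed $T/E_b$, Eq.~(\ref{fug}) gives $z\to0$ as $g\to\infty$. Restoring units, we obtain
\begin{equation}
T^*\simeq c^*E_b\simeq0.64\,g^2\varepsilon_{\rm F}\qquad(g\to\infty)
\label{Tstar}
\end{equation}
for both trapped and uniform gases. The dip thus outlives the dimer gas, which dissociates at the lower scale $E_b/\ln(E_b/\varepsilon_{\rm F})$.

We now turn to the LSW. We put ${\bm p}=0$ and ${\bm k}=2{\bm q}$ in Eq.~(\ref{sigma1}), so that the argument of $t$ is $q^2-x$. With $\delta=x-E_b$, Eq.~(\ref{w}) gives
\begin{align}
A(0,-x)&=\frac{4z}{\pi^2x^2}\Big[B(x)+4\pi\kappa\,e^{-2\beta\delta}\sqrt\delta\,\theta(\delta)\Big],
\label{A1}\\
B(x)&=2e^{-2\beta x}\int_0^\infty ds\,e^{-2\beta s}\frac{\sqrt{s(s+x)}}{\kappa^2+s}.
\label{B}
\end{align}
The first term in Eq.~(\ref{A1}) is the collisional wing of the atomic peak at $E\simeq0$. The second describes the added atom binding to a thermal atom. Its slope is infinite at $\delta=0$, so Eq.~(\ref{A1}) has a second maximum at every temperature.

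This maximum can disappear at small $z$ only if the edge is rounded, and only if the wing is steep enough. The relevant regime is
\begin{equation}
\eta\equiv E_b/T\ll1,\qquad zT\ll E_b .
\end{equation}
The edge comes from a slow dimer and a slow hole. Both are damped by collisions with thermal atoms, with half-widths $\gamma_D$ and $\gamma_A$. Appendix~A shows that, for $|\delta|\ll E_b$, the leading singular terms of all orders in $z$ sum to
\begin{equation}
A(0,-x)=\frac{4z}{\pi^2x^2}\Big[B(x)+4\pi\kappa\,{\rm Re}\sqrt{\delta+i\gamma}\Big],\qquad
\gamma=\gamma_A+\gamma_D .
\label{edge}
\end{equation}
A small real shift has been absorbed in $\delta$. The addition of widths is familiar from the impact theory of pressure broadening \cite{Baranger}. The interference term of that theory is negligible here, because almost all collisions transfer much more momentum than the edge involves.

We next evaluate $B$ and the widths, keeping the leading correction in $\eta$. Let $L=\ln(1/\eta)$. For large $s$, the fraction in Eq.~(\ref{B}) is $1+(x/2-\kappa^2)/s+\cdots$. For $x\lesssim E_b$ this gives
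\begin{equation}
B(x)=T+(x-2E_b)L+O(E_b),
\label{Bexp}
\end{equation}
and $B'(E_b)=L+O(1)$. The width of a slow atom is then
\begin{equation}
\gamma_A=-{\rm Im}\,\Sigma^{(1)}(0,0)=\frac{4z}{\pi}B(0)=\frac{4zT}{\pi}\big[1-2\eta L+O(\eta)\big].
\label{gA}
\end{equation}

The width of a slow dimer is half of its collision rate with atoms of both spins. By the optical theorem,
\begin{equation}
\gamma_D=z\int\frac{d{\bm k}}{(2\pi)^3}e^{-\beta\varepsilon_{\bm k}}\,k\,\sigma_{AD}(k).
\label{gD0}
\end{equation}
Here $\sigma_{AD}(k)$ is the total cross section, including breakup, for an atom of momentum $k$ on a dimer at rest. Its large-$k$ form follows from a result of Nishida [Eq.~(2.3) of Ref.~\cite{Nishida}]. In any homogeneous isotropic state with opposite-spin density $n_\downarrow$ and contact density ${\cal C}$, a fast $\uparrow$ atom scatters at the rate
\begin{equation}
\frac{k^2}{2}\left[32\pi\Big(1-\frac{4\kappa^2}{k^2}\Big)\frac{n_\downarrow}{k^3}+44.2\,\frac{\kappa\,{\cal C}}{k^5}+O(k^{-6})\right].
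\end{equation}
A dilute gas of dimers has ${\cal C}=8\pi\kappa n_\downarrow$, so
\begin{equation}
k\sigma_{AD}(k)=\frac{16\pi}{k}\Big[1+7.05\,\frac{\kappa^2}{k^2}+O(\kappa^3/k^3)\Big].
\end{equation}
Momenta $k\lesssim\kappa$ contribute only $O(zE_b)$ to Eq.~(\ref{gD0}). Hence
\begin{align}
\gamma_D&=\frac{8z}{\pi}\Big[T+\frac{7.05}{2}E_bL+O(E_b)\Big],\\
\gamma&=\frac{12zT}{\pi}\big[1+1.68\,\eta L+O(\eta)\big].
\label{gamma}
\end{align}
At leading order $\gamma_D=2\gamma_A$, as expected when the two atoms of a large dimer are struck independently.

A second maximum exists when $A(0,-x)$ increases with $x$ somewhere. Equations~(\ref{edge}) and (\ref{Bexp}) give, near the edge,
\begin{equation}
\frac{\partial A}{\partial x}=\frac{8z}{\pi^2E_b^2}
\left\{\pi\kappa\,{\rm Re}\frac{1}{\sqrt{\delta+i\gamma}}-\frac{T}{E_b}\Big[1-\frac32\eta L+O(\eta)\Big]\right\}.
\label{slope}
\end{equation}
With $\phi=\arg(\delta+i\gamma)$, we have
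\begin{equation}
\Big[{\rm Re}\frac{1}{\sqrt{\delta+i\gamma}}\Big]^2=\frac{\sin\phi\,(1+\cos\phi)}{2\gamma}\le\frac{3\sqrt3}{8\gamma},
\label{max}
\end{equation}
with equality at $\phi=\pi/3$, that is, at $\delta=\gamma/\sqrt3$. The slope is therefore positive somewhere if and only if
\begin{equation}
\gamma<\frac{3\sqrt3\pi^2}{8}\frac{E_b^3}{T^2}\big[1+3\eta L+O(\eta)\big].
\end{equation}
Inserting Eq.~(\ref{gamma}), we obtain the condition for a double peak,
\begin{equation}
z<z^{**}\equiv\frac{\sqrt3\,\pi^3}{32}\Big(\frac{E_b}{T}\Big)^3\big[1+c_1\eta L+O(\eta)\big],\qquad c_1\simeq1.32 .
\label{crit}
\end{equation}
On this boundary $z\sim\eta^3$ and $\gamma/E_b\sim\eta^2$, so the assumed inequalities hold as $\eta\to0$. Nishida's numerical coefficient $44.2$ enters only through $c_1$.

For $z>z^{**}$ there is no other second maximum in the thermal range. Equation~(\ref{B}) gives $B'/B\le-2\beta+1/(2x)$, so $B/x^2$ falls with a logarithmic slope steeper than $-3/(2x)$. For $\eta^2E_b\ll\delta\lesssim T$, the rise $2\pi\kappa/\sqrt\delta$ of the bound-state term is much smaller than $B/x\sim T/x$. This range overlaps that of Eq.~(\ref{edge}). For $E\gg zT$, $A$ is a positively weighted integral over $q$ of $E^{-2}\sqrt{E+q^2}/(\kappa^2+E+q^2)$, which decreases with $E$. For $|E|\lesssim zT$, $A$ is a single Lorentzian. For $a_s\le0$ the bound-state term is absent, and the same estimates leave one peak at high temperature.

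The argument extends to $y\equiv\beta\varepsilon_{\bm p}\lesssim1$. The edge lies at $E=\varepsilon_{\bm p}-E_b$, where the dimer and the hole both move with velocity ${\bm p}$. Its amplitude acquires the factor $e^{-y}$. To leading order, the wing and both widths are thermal averages of $1/|{\bm k}-{\bm p}|$, so they acquire the factor $h(y)=\int_0^1d\xi\,e^{-y\xi^2}$. Condition~(\ref{crit}) becomes
\begin{equation}
z\,h(y)^3e^{2y}<z^{**}.
\end{equation}
Since $h'/h\ge-1/3$, the left side increases with $y$. The molecular branch thus disperses upward, as seen numerically in Ref.~\cite{TWO11}, and it disappears last at $p=0$.

We now combine Eq.~(\ref{crit}) with Eq.~(\ref{fug}). In the trap, the factors $T^{-3}$ cancel. Using $E_b=2g^2\varepsilon_{\rm F}$, the condition becomes
\begin{equation}
\Big(\frac{g_{\rm c}}{g}\Big)^6<1+c_1\eta L+O(\eta),\qquad g_{\rm c}^6=\frac{2}{3\sqrt3\,\pi^3}.
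\label{trap}
\end{equation}
For $g>g_{\rm c}$ it holds at all sufficiently high temperatures, and for $g<g_{\rm c}$ it fails there. Because $c_1>0$, it also holds at $g=g_{\rm c}$. This establishes Eq.~(\ref{main}).

The sign of $c_1$ also shows that $T^{**}$ diverges continuously. Solving Eq.~(\ref{trap}) as an equality for $\Delta\equiv1-g/g_{\rm c}\to0^+$, we find to leading logarithmic accuracy
\begin{equation}
T^{**}\simeq\frac{c_1g_{\rm c}^2}{3}\,\varepsilon_{\rm F}\,\frac{\ln(1/\Delta)}{\Delta}
\simeq0.10\,\varepsilon_{\rm F}\,\frac{\ln(1/\Delta)}{\Delta}.
\label{div}
\end{equation}

In the uniform gas, $z/z^{**}$ grows as $T^{3/2}$, so $T^{**}$ is finite at every coupling. For $g\to\infty$,
\begin{equation}
T^{**}\simeq\frac{3\pi^{7/3}}{2^{14/3}}\frac{E_b^2}{\varepsilon_{\rm F}}
\simeq1.71\,\frac{E_b^2}{\varepsilon_{\rm F}}\simeq6.83\,g^4\varepsilon_{\rm F}.
\label{uniform}
\end{equation}
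Here $\eta\sim g^{-2}$ is small, as required. Equations~(\ref{Tstar}) and (\ref{uniform}) show that $T^{**}/T^*$ grows as $g^2$. The ordering $T^{**}>T^*$ found in Refs.~\cite{TWO09,TWO11} therefore holds at strong coupling beyond the $T$-matrix approximation.

The two geometries differ because a trapped cloud expands on heating, which lowers its collision rate. For $V\propto r^\nu$, one has $z/z^{**}\propto T^{3/2-3/\nu}$, so the harmonic trap is the marginal case. The non-self-consistent $T$-matrix approximation cannot give $g_{\rm c}$. At small $z$ it leaves both the dimer and the hole undamped, so its edge stays sharp for every $a_s>0$.

\section{Photoemission spectrum and the molecular peak}

Photoemission measures the occupied spectral weight. In the thermal range, the occupation factor is $z(r)e^{-\beta E}$. Its energy dependence changes Eq.~(\ref{slope}) only by a relative amount $O(\eta)$. A spatially resolved spectrum therefore obeys Eq.~(\ref{crit}), with $z$ replaced by $z(r)$. For $0<g<g_{\rm c}$ and high temperature, the double peak is present in the shell
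\begin{equation}
V(r)>6T\ln(g_{\rm c}/g).
\end{equation}
It is thus lost first in the center. Near $T_{\rm c}$, by contrast, the pseudogap is most pronounced in the center \cite{TWO11}.

Without spatial resolution, one integrates the occupied weight over the cloud. Put $v=\beta V(r)$. The signal near the edge is proportional to $z(r)^2$, so the average $\langle\cdots\rangle$ has the normalized weight $\propto v^{1/2}e^{-2v}dv$. The local width is $\gamma e^{-v}$, where $\gamma$ is the central value. To leading order, the averaged $p=0$ spectrum has a molecular peak when
\begin{equation}
\pi\kappa\,\max_\delta\Big\langle{\rm Re}\frac{1}{\sqrt{\delta+i\gamma e^{-v}}}\Big\rangle>\frac{T}{E_b}.
\label{ave}
\end{equation}
By scaling, the maximum equals $\lambda\,(3\sqrt3/8\gamma)^{1/2}$ with a pure number $\lambda$. The temperature again cancels, and the critical coupling is $\bar g_{\rm c}=\lambda^{-1/3}g_{\rm c}$.

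We can bound $\lambda$ from both sides. For $\delta>0$, ${\rm Re}(\delta+i\gamma)^{-1/2}$ increases as $\gamma$ decreases. Choosing $\delta=\gamma/\sqrt3$ then gives $\lambda>1$. Applying Eq.~(\ref{max}) at each $v$ gives $\lambda<\langle e^{v/2}\rangle=(4/3)^{3/2}$. Hence
\begin{equation}
0.417\simeq\frac{\sqrt3}{2}\,g_{\rm c}<\bar g_{\rm c}<g_{\rm c}\simeq0.481 .
\end{equation}
The critical coupling survives spatial averaging and moves by less than $14\%$.

Two restrictions apply to an experiment. First, the LDA requires the width of the edge to exceed the level spacing, $\gamma\gg\omega_{\rm tr}$. Since $\gamma\simeq2\varepsilon_{\rm F}^3/(\pi T^2)$, this means $T\ll N^{1/6}\varepsilon_{\rm F}$. Equation~(\ref{main}) thus refers to taking $N\to\infty$ first. At large finite $N$, it decides whether the peak is present for $\varepsilon_{\rm F}\ll T\ll N^{1/6}\varepsilon_{\rm F}$. Second, the peak is weak near the boundary. Its height relative to the wing is $O(\eta^2)$, and detecting it needs a resolution better than $\gamma$.

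\section{Summary}

We have determined the pseudogap temperatures on the BEC side of the crossover by expanding in the fugacity and summing the terms that diverge at the molecular edge. The double peak of the LSW exists at high temperature when $z<(\sqrt3\pi^3/32)(E_b/T)^3$. In a harmonic trap, $T^{**}$ then diverges at $(k_{\rm F}a_s)^{-1}\simeq0.481$, according to Eq.~(\ref{div}). In a uniform gas it grows as $1.71E_b^2/\varepsilon_{\rm F}$. The dip of the LDOS closes at $0.32E_b$ in both cases.

The expansion does not reach $T\lesssim\varepsilon_{\rm F}$. It therefore does not give $T^*$ or $T^{**}$ at unitarity or on the BCS side. Nor does it show that the double peak is present at every temperature between $T_{\rm c}$ and $T^{**}$. Within their range, Eqs.~(\ref{main}), (\ref{Tstar}), (\ref{div}), and (\ref{uniform}) have no adjustable parameters and can be used to test theories of the whole crossover.

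\appendix

\section{Derivation of Eq.~(\ref{edge})}

We assume $\gamma\sim zT\ll E_b\ll T$ and $|\delta|\ll E_b$, and we treat $\gamma/\delta$ as being of order unity. In the fugacity expansion \cite{Leyronas,Sun}, $\Sigma$ is a sum over sequences of intermediate states. These consist of forward lines (atoms and dimers) and backward thermal lines. Each backward atom carries a factor $z$.

{\it Singular states.} An integral over the momenta of an intermediate state is singular only where its energy is stationary at fixed total momentum \cite{Landau}. All lines then have the same velocity, which is zero for $p=0$. The energy is $-jE_b$, where $j$ is the net number of forward dimers.

For $j=1$, number conservation allows only one two-line state, a dimer together with a hole. Every other state has at least four lines and at least one more factor $z$. A state with $\ell$ lines has $3(\ell-1)$ momentum components and gives a singularity $\delta^{(3\ell-5)/2}$. This is $\delta^{1/2}$ for $\ell=2$, but only $\delta^{7/2}$ for $\ell=4$. Inverse powers of $\delta$ therefore come from repeated passages through the two-line state.

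We isolate these passages for momenta $k<\Lambda$, where $\Lambda$ is a fixed small fraction of $\kappa$. This gives the Bethe-Salpeter form
\begin{equation}
\Sigma(0,E)=\Sigma_r+z\,\bar{\cal V}\Big[\frac{k^2}{4}-\delta-\Sigma_D+\Sigma_A^*-{\cal K}\Big]^{-1}{\cal V}.
\label{BS}
\end{equation}
Integration over the slow momenta is understood. Here $\Sigma_D$ and $\Sigma_A$ are the self-energies of the dimer and of the atom on the hole line. The kernel ${\cal K}$ connects the two lines, and ${\cal V}$ and $\bar{\cal V}$ attach them to the external atom. The remainder $\Sigma_r$ does not pass through the slow two-line state. At lowest order, $\bar{\cal V}{\cal V}=8\pi\kappa$.

{\it Cost of one thermal atom.} A thermal atom with $k\gg\kappa$ scatters from a slow line with an amplitude $t\sim1/k$. It therefore adds an energy of order
\begin{equation}
z\int d{\bm k}\,e^{-\beta\varepsilon_{\bm k}}/k\sim zT .
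\end{equation}
By the optical theorem, the sum of $|t|^2$ over final states has the same order. Thermal atoms with $k\lesssim\kappa$ give only $zE_b$. A collision involving a second thermal atom costs a further factor $z$.

{\it Regular parts.} Inside $\Sigma_r$, ${\cal V}$, and $\bar{\cal V}$, the energy denominators are either at least of order $E_b$ or are integrated over without a stationary point. Each added thermal atom thus gives a relative correction of at most $O(zT/E_b)$. These blocks vary with $E$ on the scale $E_b$, so the same estimate holds for their slopes.

{\it Self-energies.} In Eq.~(\ref{BS}), $\Sigma_D$ and $\Sigma_A$ are of order $zT$ and are compared with $\delta$. They must be kept to all orders. They vary on the scale $E_b$ or more slowly, so they may be taken on shell at zero momentum. Their imaginary parts are $-\gamma_D$ and $-\gamma_A$, given by Eqs.~(\ref{gD0}) and (\ref{gA}). The real parts of the forward amplitudes are $O(\kappa/k^2)$ \cite{Nishida}. They shift $\delta$ by $O(z\kappa\sqrt T)\ll\gamma$.

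{\it Interference.} The kernel ${\cal K}$ has two kinds of term at order $z$. In the first, one thermal atom scatters from both the dimer and the hole, with momentum transfer $Q<2\Lambda$ and energy transfer $\Omega=O(\Lambda^2)$. This gives
\begin{equation}
|{\cal K}|\lesssim z\int d{\bm k}\,\frac{e^{-\beta\varepsilon_{\bm k}}}{\kappa^2+k^2/4}\,
\delta({\bm k}\cdot{\bm Q}-\Omega)\lesssim\frac{zL}{Q}.
\end{equation}
Each such rung multiplies a diagram by at most
\begin{equation}
\int_{Q<2\Lambda}d{\bm Q}\,\frac{zL}{Q\,|Q^2/4-\delta+i\gamma|}\sim zL\ln\frac{E_b}{\gamma}.
\end{equation}
In the second kind, the dimer scatters directly from the hole, with amplitude $O(a_s)$ and one more occupation factor $z$. This multiplies a diagram by $O(za_s\Lambda)=O(z)$. Neither factor contains $T/\delta$, so ${\cal K}$ can be dropped.

{\it Result.} The remaining integral in Eq.~(\ref{BS}) is
\begin{equation}
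8\pi\kappa z\int_{k<\Lambda}\frac{d{\bm k}}{(2\pi)^3}\frac{1}{k^2/4-\delta+i\gamma}
=-16\kappa z\sqrt{-\delta+i\gamma}+(\text{analytic terms}).
\end{equation}
The analytic terms join $\Sigma_r$ to restore the regular part of Eq.~(\ref{sigma1}), whose imaginary part is $-4zB/\pi$. Since ${\rm Im}\sqrt{-\delta+i\gamma}={\rm Re}\sqrt{\delta+i\gamma}$,
\begin{equation}
-{\rm Im}\,\Sigma(0,-x)=\frac{4z}{\pi}\Big[B(x)+4\pi\kappa\,{\rm Re}\sqrt{\delta+i\gamma}\Big].
\end{equation}
Finally, $|\Sigma|/E_b\sim zT/E_b$ and $|\partial\Sigma/\partial E|\lesssim z\kappa/\sqrt\gamma\sim\sqrt{z\eta}$, up to terms $O(zL)$. Both are small, so $|E-\Sigma|^2$ may be replaced by $x^2$ in Eq.~(\ref{def}) and in its derivative. This gives Eq.~(\ref{edge}).

On the boundary $z\sim\eta^3$, every omitted term changes Eq.~(\ref{slope}) by a relative amount $O(\eta^2)$, up to logarithms. This is smaller than the error stated in Eq.~(\ref{crit}).

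\section{Derivation of Eq.~(\ref{rho}) and of the constant $c^*$}

We use $\kappa=E_b=1$. Equations~(\ref{def})--(\ref{w}) give
\begin{equation}
\rho(-x)=z\int\frac{d{\bm k}\,d{\bm p}}{(2\pi)^6}\frac{e^{-\beta\epsilon}\,w(s)}{(x+\varepsilon_{\bm p})^2}.
\end{equation}
Here $\epsilon=\varepsilon_{\bm k}$, $Y=\epsilon-x$, and $s=Y-l^2$ with ${\bm l}=({\bm p}+{\bm k})/2$. We have $x+\varepsilon_{\bm p}=\sigma+2l^2-2{\bm l}\cdot{\bm k}$. The angular average of its inverse square is $1/D_s$, where
\begin{equation}
D_s=(\sigma+2l^2)^2-8l^2\epsilon=\sigma^2-4s(Y-s)=(Y-2s)^2+4x\epsilon .
\end{equation}
Using $d{\bm p}=8\,d{\bm l}$, we obtain Eq.~(\ref{rho}) with
\begin{equation}
K_b+K_c=\frac{\sqrt\epsilon}{\pi}\int_{-\infty}^{Y}ds\,w(s)\frac{\sqrt{Y-s}}{D_s}.
\label{Kint}
\end{equation}

The pole at $s=-1$ gives $K_b$. In the continuum we put $\zeta=Y-2s$, $b=Y+2$, and $c^2=4x\epsilon$. Then $b^2+c^2=D$, $Y^2+c^2=\sigma^2$, and $b^2-Y^2=4u^2$. Partial fractions give
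\begin{equation}
K_c=\frac{2\sqrt\epsilon}{\pi}\int_{-Y}^{Y}\frac{\sqrt{Y^2-\zeta^2}\,d\zeta}{(b-\zeta)(\zeta^2+c^2)}
=\frac{2\sqrt\epsilon}{D}\Big[(b-2u)+b\Big(\frac\sigma c-1\Big)\Big],
\end{equation}
which is Eq.~(\ref{K}).

We next differentiate at fixed $\epsilon$. There are no boundary terms, because $K_b$ and $K_c$ vanish at their thresholds. In Eq.~(\ref{Kint}), raising $x$ lowers $Y$ and raises $D_s$ for $s>0$. Hence $\partial_xK_c<0$ for $\epsilon>x$. Explicitly,
\begin{equation}
\partial_xK_b=\frac{4\sqrt\epsilon\,P}{uD^2},\qquad
\partial_xK_c=-\frac{1}{D^2}\Big[\frac{2\sqrt\epsilon\,P}{u}+\frac{M}{2x^{3/2}}\Big],
\label{dK}
\end{equation}
where
\begin{align}
P&=4u^2(1-\sigma)-\sigma^2=-5\sigma^2+8x\sigma+4(1-2x),\\
M&=b\sigma\,[D+4x(\sigma-2)]-4x(1-x)D\nonumber\\
&=Y^4+(6+10x)Y^3+(12+16x+32x^2)Y^2\nonumber\\
&\quad+8(1-x+5x^2+5x^3)Y-16x^2(1-2x-x^2).
\end{align}
The function $P$ decreases strictly with $\epsilon$, and it equals $(2-3x)(2-x)$ at $\epsilon=0$. So $P<0$ for $2/3\le x\le1$ and $\epsilon>0$. For $x>1$, the condition $u^2>0$ forces $\sigma>1$, and again $P<0$. Thus $R'(x)<0$ for all $x\ge2/3$.

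For $0<x<2/3$, we claim that $\partial_xK\equiv\partial_x(K_b+K_c)$ changes sign exactly once as $\epsilon$ increases, from positive to negative. At $\epsilon=x$ one has $P=4(1-2x-x^2)$. If this value is not positive, the sign changes in $(0,x]$, and both terms are negative for $\epsilon>x$.

If it is positive, then $\partial_xK>0$ on $(0,x]$. For $\epsilon>x$, $\partial_xK$ has the sign of
\begin{equation}
2P-\frac{Mu}{2x^{3/2}\sqrt\epsilon}.
\label{sign}
\end{equation}
In this case the constant term of $M$ is negative, and its other coefficients are positive. Where $M<0$, the product $Mu/\sqrt\epsilon$ increases, because $M$ increases and $u/\sqrt\epsilon$ decreases. Where $M>0$, it is the product of the positive increasing functions $M/Y$ and $Yu/\sqrt\epsilon$. So Eq.~(\ref{sign}) decreases strictly from a positive value to $-\infty$. This proves the claim.

Let $\epsilon_0(x)$ be the point where the sign changes. As in Descartes' rule for Laplace transforms,
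\begin{equation}
\frac{\partial}{\partial\beta}\big[e^{\beta\epsilon_0}R'(x)\big]
=-\int_0^\infty d\epsilon\,(\epsilon-\epsilon_0)\,e^{-\beta(\epsilon-\epsilon_0)}\,\partial_xK>0 .
\end{equation}
Moreover, $R'>0$ for large $\beta$. For small $\beta$, $R'<0$, since $\partial_xK\to-1/(2x^{3/2})$ as $\epsilon\to\infty$. There is therefore a unique continuous function $\tau(x)>0$ such that $R'(x)$ has the sign of $\tau(x)-T$.

At any fixed $T$, $R'$ is negative near $x=0$ and near $x=2/3$. So $\tau$ tends to zero at both ends and attains a finite maximum. The constant
\begin{equation}
c^*=\max_{0<x<2/3}\tau(x)
\end{equation}
has the properties stated in Sec.~III.

To estimate $c^*$, we integrated Eq.~(\ref{dK}) by hand. For $K_b$ we used the trapezoidal rule in $\sqrt\epsilon$ with step $0.3$. For $K_c$ we used the four-point Gauss-Laguerre rule with weight $Ye^{-\beta Y}$. The two contributions to $R'$ are as follows.
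\begin{center}
\begin{tabular}{ccccc}
\hline\hline
$\quad T\quad$ & $\quad x\quad$ & $\quad$bound state$\quad$ & $\quad$continuum$\quad$ & $\quad R'\quad$\\
\hline
0.31 & 0.38 & 0.0250 & $-0.0225$ & $+0.002$\\
0.32 & 0.36 & 0.0277 & $-0.0287$ & $-0.001$\\
0.32 & 0.38 & 0.0246 & $-0.0248$ & $0.000$\\
0.32 & 0.40 & 0.0214 & $-0.0216$ & $0.000$\\
0.33 & 0.38 & 0.0242 & $-0.0272$ & $-0.003$\\
\hline\hline
\end{tabular}
\end{center}
The dip closes at $x\simeq0.39$ and $c^*\simeq0.32$. This decimal value is an estimate without a rigorous error bound. The existence of $c^*$ and all results for $T^{**}$ are independent of it.

\end{document}
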